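\documentclass[a4paper, 10pt]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Algorithm}[Theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Alg}{\operatorname{Alg}}
\newcommand{\PPoly}{\operatorname{PPoly}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Fit}{\operatorname{Fit}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\PSPACE}{\operatorname{PSPACE}}

\title{Lipschitz systems of differential equations with feasibly approximable right-hand sides are solvable in polynomial time}
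\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawamura (2010) proved that a Lipschitz differential equation with a polynomial time computable right-hand side can have a $\PSPACE$-hard solution. For integration and maximisation in one variable, Kone\v{c}n\'y and Neumann (2017) traced the analogous hardness results to the way in which functions are represented.

We show that their explanation holds for systems of ordinary differential equations of any fixed dimension. Suppose that the right-hand side is Lipschitz in the state and is given through approximations by rational, piecewise polynomial or, more generally, semialgebraic functions. Then the solution is computable in second-order polynomial time, as a fast converging sequence of piecewise polynomials. No smoothness is required.

The reason is geometric. A trajectory of a Lipschitz semialgebraic vector field can come within $\delta$ of a semialgebraic set and move away again only a number of times which is polynomial in the degrees, the Lipschitz constant and $\log(1/\delta)$.

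The result cannot be extended from single solutions to flows. We construct a planar system of the same kind whose time-one map requires approximations of size $n^{\Omega(\log n)}$ for $n$ bits of accuracy. Under the exponential time hypothesis, optimisation over a single initial coordinate is not possible in polynomial time.
\end{abstract}

\section{Introduction}

Consider a system of $d$ ordinary differential equations
\begin{equation}\label{eq:ivp}
y'(t)=f(t,y(t)),\qquad y(0)=y_0,\qquad t\in[0,1],
\end{equation}
where $f$ is Lipschitz continuous in the state $y$. Numerical software solves such systems every day, including systems whose right-hand sides have kinks. Complexity theory paints a different picture. Ko \cite{Ko83} showed that $y$ is computable in polynomial space if $f$ is computable in polynomial time, and asked whether this is optimal. Kawamura \cite{Kawamura} proved that it is: $y$ can be $\PSPACE$-hard. This remains so for continuously differentiable $f$ \cite{KORZ}.

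Kone\v{c}n\'y and Neumann \cite{KN} studied the corresponding gap between theory and practice for integration and maximisation. They observed that the functions which people actually write down can be approximated to $n$ bits by piecewise polynomials, or equivalently by rational functions, of size polynomial in $n$. They proved that the resulting representation $\PPoly$ of univariate functions supports arithmetic, composition, maximisation and anti-differentiation in polynomial time.

Differential equations are not among their operations, and there are two reasons to doubt that they can be added:
\begin{itemize}
\item \textbf{Growth under iteration.} The closure properties in \cite{KN} allow a fixed number of operations. Picard iteration needs an unbounded number, and each one may multiply the size of the approximation.
\item \textbf{Switching.} A trajectory can return to the same piece of $f$ again and again. Even if $f$ has few pieces, it is not clear that the solution has a short description at all.
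\end{itemize}
We show that neither obstacle is real, in any fixed dimension.

\paragraph{Classes of feasibly solvable equations.}
The known polynomial time algorithms for \eqref{eq:ivp} rely on smoothness. Equations with analytic right-hand sides can be solved by power series. Kawamura, Steinberg and Thies \cite{KST} give uniform bounds in terms of parameters which control the complex extension of $f$. Pouly and Gra\c{c}a \cite{PG} solve polynomial systems in time polynomial in the length of the solution curve. M\"uller and Korovina \cite{MK} follow a trajectory of a hybrid system up to the next switching. Ilie, S\"oderlind and Corless \cite{ISC} bound the cost of adaptive methods in terms of the regularity of the solution.

These results do not apply to feasibly approximable right-hand sides. The $n$-th rational approximation to $|x|$ already has poles exponentially close to the real axis, and for piecewise polynomials one first has to bound the number of switchings.

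\paragraph{Oscillation of trajectories.}
For a single equation, Khovanskii's theory \cite{Khovanskii} bounds the number of intersections of a solution with an algebraic curve. It depends on the fact that the graph of a solution separates the plane, which has no analogue for systems. Novikov and Yakovenko \cite{NY} bound the number of intersections with hypersurfaces for polynomial vector fields in any dimension. Sussmann \cite{Sussmann} and Shen \cite{Shen} prove for classes of piecewise analytic systems that the number of switchings is bounded, but not that it is polynomial in the size of the system. Comte and Yomdin \cite{CY} bound the rotation of a trajectory of any Lipschitz field around a point or an invariant affine subspace. They also show that a $C^\infty$ field can wind infinitely often around a line.

\paragraph{Results.}
We represent the right-hand side by semialgebraic approximations. This representation, $\Alg$, subsumes approximation by polynomials, by rational functions, and by piecewise polynomials on semialgebraic pieces.

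Our main result (Theorem~\ref{thm:main}) is that \emph{for every fixed $d$, a $\PPoly$-name of the solution of \eqref{eq:ivp} is computable in polynomial time from an $\Alg$-name of $f$, a Lipschitz constant in unary, and $y_0$.} Consequently the structure of common functions from \cite{KN} can be closed under the solution of Lipschitz systems without losing polynomial time evaluation (Theorem~\ref{thm:structure}). To our knowledge the main result is new even for a right-hand side which is exactly piecewise polynomial and is part of the input.

The central step is a polynomial bound on the oscillation of a trajectory of a Lipschitz semialgebraic field relative to an arbitrary semialgebraic set (Theorem~\ref{thm:osc}). It is proved by induction on the dimension of the set. It implies that all trajectories have short piecewise polynomial approximations (Theorem~\ref{thm:approx}), which our algorithm then finds.

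We also show where feasibility ends. As a function of the initial value, the solution need not have any name of polynomial size (Theorem~\ref{thm:flow}). Optimising it over the initial value is infeasible under the exponential time hypothesis (Theorem~\ref{thm:eth}). Bournez, Cohen and Wurm \cite{BCW} prove hardness of discretised reachability for Lipschitz piecewise affine systems when the time horizon is part of the input. In our examples both the horizon and the Lipschitz constant are fixed.

The exponents in our upper bounds depend on $d$. We have not optimised them, and we make no claim about practical performance.

\paragraph{Sources of the methods.}
Lemma~\ref{lem:max} is a variant of the estimate of Comte and Yomdin for invariant subspaces. Decompositions into graphs of bounded slope are due to Kurdyka \cite{Kurdyka}. Subdividing an interval according to the size of a high derivative is a device of Yomdin \cite{Yomdin} and of Bombieri and Pila \cite{BP}. A volume argument which keeps typical trajectories away from singularities appears in \cite{KTZ}. Our lower bounds use Bennett's idea of undoing a computation \cite{Bennett}.

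\section{The Computational Model}

We work in the second-order complexity theory of Kawamura and Cook \cite{KC}, as presented in \cite[Section 2]{KN}. Objects are named by length-monotone string functions $\varphi$, of size $|\varphi|(n)=|\varphi(0^n)|$. An operator is \emph{polytime} if an oracle machine computes it on names in time bounded by a second-order polynomial in $|\varphi|$ and the length of the query. Outputs are tacitly padded to be length-monotone.

Real numbers are named by dyadic approximations. A $\PPoly$-name of $y\in C([0,1])$ provides for each $n$ a continuous piecewise polynomial, with dyadic breakpoints and coefficients, at distance less than $2^{-n}$ from $y$. A $\Frac$-name provides rational functions instead. The interval $[-1,1]$ used in \cite{KN} is identified with $[0,1]$ by the substitution $t\mapsto 2t-1$.

All norms and distances refer to the maximum norm. Dimensions are fixed, and implied constants may depend on them. Polynomials are encoded densely.

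The \emph{complexity} of a semialgebraic set is the least $s\ge2$ such that the set is a Boolean combination of sign conditions on real polynomials whose degrees add up to at most $s$. The complexity of a map is that of its graph. We use the following standard results, see \cite[Chapters 5, 11 and 14]{BPR}.

\begin{Theorem}\label{thm:qe}
Fix the number of variables, free and bound.
\begin{enumerate}
\item A prenex formula over the reals whose polynomials have degrees adding up to $s$ defines a set of complexity $s^{O(1)}$. If the coefficients are integers, an equivalent quantifier-free formula is computable in polynomial time. In particular, sentences are decidable in polynomial time.
\item A set of complexity $s$ is a union of cells of a cylindrical decomposition which has $s^{O(1)}$ cells, each of complexity $s^{O(1)}$.
\end{enumerate}
\end{Theorem}

We also use basic facts about dimension. If $A$ is semialgebraic of dimension $k$, then its frontier $\overline A\setminus A$ has dimension less than $k$. Outside a subset of dimension less than $k$, the set $A$ is locally a $k$-dimensional $C^1$-manifold. A set of complexity $s$ with empty interior lies in the zero set of a non-zero polynomial of degree at most $s$.

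\begin{Theorem}[\cite{Wongkew}]\label{thm:tube}
Let $P$ be a non-zero polynomial on $\R^m$ of degree at most $D\ge1$, and let $\eta\le1\le R$. The points of a cube of radius $R$ which lie within $\eta$ of the zero set of $P$ have volume $O(D^mR^{m-1}\eta)$.
\end{Theorem}

\begin{Definition}
Let $X\subseteq\R^m$ be a compact box with dyadic corners. An \emph{$\Alg$-name} of a continuous map $f\colon X\to\R^d$ provides for each $n$ a quantifier-free formula with integer coefficients which defines the graph of a continuous map $G\colon X\to\R^d$ with $|G-f|<2^{-n}$.
\end{Definition}

Clearly $\PPoly$ and $\Frac$, and their multivariate analogues, reduce to $\Alg$ in polynomial time. An algorithm which accepts $\Alg$-names therefore accepts all of these.

Our right-hand sides are defined on $X_d=[0,1]\times[-1,1]^d$. Let $\pi\colon\R^d\to[-1,1]^d$ clamp each coordinate to $[-1,1]$. We extend maps on $X_d$ by $f(t,x)=f(t,\pi(x))$. This preserves Lipschitz constants, guarantees that the solution exists on $[0,1]$, and does not affect solutions which stay in the cube.

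\section{Oscillation of trajectories}

In this section $F\colon\R^m\to\R^m$ is semialgebraic and $L$-Lipschitz, and $\gamma\colon[0,T]\to\R^m$ satisfies $\gamma'=F(\gamma)$. Let $\Delta$ be the diameter of the image of $\gamma$. For $A\subseteq\R^m$ write $d_A(t)=\dist(\gamma(t),A)$, with $d_\emptyset=\infty$. Put $K=2m+3$.

\begin{Definition}
A \emph{$\delta$-passage} for $A$ is a compact interval $J\subseteq[0,T]$ with
\[
\min_J d_A\le\delta\qquad\text{and}\qquad\max_J d_A\ge K\delta .
\]
Let $N(A,\delta)$ be the largest number of $\delta$-passages for $A$ with disjoint interiors.
\end{Definition}

A passage for $A\cup A'$ is a passage for $A$ or for $A'$. Hence
\begin{equation}\label{eq:subadd}
N(A\cup A',\delta)\le N(A,\delta)+N(A',\delta).
\end{equation}

\begin{Theorem}\label{thm:osc}
Let $F$ and $A$ have complexity at most $s$, and let $A$ have dimension $k\ge0$. Then for all $\delta>0$,
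\[
N(A,\delta)\le s^{O(1)}\,(1+LT)\,\bigl(\log_2(2+\Delta/\delta)\bigr)^{k}.
\]
\end{Theorem}

The bound does not depend on the coefficients which define $F$ and $A$, nor on the size of $F$. For the proof we cut $A$ into pieces along which the field pushes to a definite side.

\begin{Definition}
A \emph{monotone $k$-cell} is a semialgebraic set which, after a permutation of the coordinates, has the form $C=\{(p,\phi(p))\mid p\in U\}$, where:
\begin{enumerate}
\item $U\subseteq\R^k$ is open, and $\phi\colon U\to\R^{m-k}$ is a $C^1$-map whose partial derivatives are bounded by $1$ in absolute value.
\item Write $F=(F^h,F^v)$ with values in $\R^k\times\R^{m-k}$. Then each component of the \emph{drift}
\[
g(p)=F^v(p,\phi(p))-D\phi(p)\,F^h(p,\phi(p))
\]
has constant sign ($+$, $0$ or $-$) on $U$.
\end{enumerate}
\end{Definition}

\begin{Lemma}\label{lem:cells}
In the situation of Theorem~\ref{thm:osc}, the set $A$ is the union of $s^{O(1)}$ monotone $k$-cells and a set of dimension less than $k$, all of complexity $s^{O(1)}$.
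\end{Lemma}
\begin{proof}
Let $\sigma$ be a set of $k$ coordinates and let $e$ be a vector of $m-k$ signs. Let $A_{\sigma,e}$ consist of the points of $A$ near which $A$ is the graph of a $C^1$-function of the coordinates in $\sigma$, with partial derivatives bounded by $1$ and with drift of sign $e$. By Theorem~\ref{thm:qe} it has complexity $s^{O(1)}$.

At a point where $A$ is a $k$-dimensional manifold, choose $\sigma$ so that the corresponding minor of a basis of the tangent space has maximal absolute value. By Cramer's rule, $A$ is locally a graph over $\sigma$ whose partial derivatives at this point are bounded by $1$. So the manifold part of $A$ is covered by the finitely many semialgebraic sets on which the conditions for $(\sigma,e)$ hold pointwise. Each of these differs from its relative interior, which is $A_{\sigma,e}$, by a set of dimension less than $k$. Hence the $A_{\sigma,e}$ cover $A$ up to a set of dimension less than $k$.

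Take a cylindrical decomposition adapted to $A_{\sigma,e}$, with the coordinates in $\sigma$ first. The projection of $A_{\sigma,e}$ to these coordinates has discrete fibres. So every cell in $A_{\sigma,e}$ is the graph of a continuous map over a cell of $\R^k$. If it has dimension $k$, its base is open and it locally coincides with $A$. It is then a monotone $k$-cell.
\end{proof}

Away from the frontier of a monotone cell, the distance to the cell obeys a maximum principle.

\begin{Lemma}\label{lem:max}
Let $C$ be a monotone cell and $B=\overline C\setminus C$. Let $J=[a,b]$ satisfy $(m+1)L(b-a)\le\frac12$, and put $h=\max_J d_C$. If $\min_J d_B>(m+1)h$, then
\[
h\le2(m+1)\max\{d_C(a),d_C(b)\}.
\]
\end{Lemma}
\begin{proof}
Write $\gamma=(p,q)$ with values in $\R^k\times\R^{m-k}$. Fix $t\in J$ and let $c\in\overline C$ be nearest to $\gamma(t)$. Then $\dist(c,B)>mh$, so $c=(p_0,\phi(p_0))\in C$.

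The closed ball of radius $h$ about $p_0$ lies in $U$. Otherwise, follow a segment from $p_0$ within the ball up to its first point outside $U$. The map $\phi$ is $m$-Lipschitz along this segment, so its graph converges to a point of $B$ within $mh$ of $c$, which is impossible.

It follows that $p(t)\in U$ and that $\phi$ is $m$-Lipschitz on the ball. If $k=m$, this gives $h=0$. Otherwise the vertical displacement $w=q-\phi(p)$ is defined on $J$ and satisfies
\begin{equation}\label{eq:w}
d_C\le|w|\le(m+1)\,d_C .
\end{equation}
We have $w'=F^v(\gamma)-D\phi(p)F^h(\gamma)$. The points $\gamma$ and $(p,\phi(p))$ are at distance $|w|$, so
\[
|w'-g(p)|\le(m+1)L\,|w| .
\]
Let $W=\max_J|w|=|w_i(t^*)|$. Suppose that $g_i\ge0$ on $U$; the other case is symmetric. Then $w_i'\ge-(m+1)LW$ on $J$, and therefore
\[
w_i(a)-\tfrac12W\le w_i(t^*)\le w_i(b)+\tfrac12W .
\]
Thus $W\le2\max\{|w(a)|,|w(b)|\}$, and \eqref{eq:w} gives the claim.
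\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osc}]
We use induction on $k$, for all $s$ and $\delta$ at once. The empty set has no passages. By Lemma~\ref{lem:cells} and \eqref{eq:subadd} it suffices to treat a monotone $k$-cell $C$. Its frontier $B$ has dimension less than $k$ and complexity $s^{O(1)}$. Write $\ell=\log_2(2+\Delta/\delta)$.

Call $E=[a,b]$ an \emph{excursion} if $d_C(a)\le\delta$, $d_C(b)\le\delta$ and $\max_E d_C\ge K\delta$. Three consecutive passages give an excursion: take $a$ from the first, the maximum from the second, and $b$ from the third. So there are $\lfloor N(C,\delta)/3\rfloor$ excursions with disjoint interiors. At most $2(m+1)LT$ of them are too long for Lemma~\ref{lem:max}.

Let $E=[a,b]$ be one of the others, and let $h=\max_E d_C$. Put $\delta_j=2^j\delta$ and choose $j\ge0$ with $K\delta_j\le h<2K\delta_j$. Since $h\le\delta+\Delta$, at most $\ell$ values of $j$ occur. As $K>2(m+1)$, the conclusion of Lemma~\ref{lem:max} fails on $E$. Hence
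\[
\min_E d_B\le(m+1)h\le K^2\delta_j .
\]
If $k=0$, then $B$ is empty, there is no such $E$, and we are done. Otherwise there are two cases.
\begin{enumerate}
\item $d_B(a)\ge K^3\delta_j$. Then $E$ is a $K^2\delta_j$-passage for $B$.
\item $d_B(a)<K^3\delta_j$. Choose $z\in B$ with $|\gamma(a)-z|<K^3\delta_j$. There is $v\in\Z^m$ with $|v|\le K^3$ and $|\gamma(a)-z-\delta_jv|\le\delta_j/2$. Since $d_C(a)\le\delta_j$, the point $z+\delta_jv$ belongs to
\[
B_{j,v}=\{x\in B+\delta_jv\mid\dist(x,C)\le2\delta_j\}.
\]
So $d_{B_{j,v}}(a)\le\delta_j/2$. At the time when $d_C=h$ we have
\[
d_{B_{j,v}}\ge h-2\delta_j\ge(K-2)\delta_j\ge K\delta_j/2 .
\]
Thus $E$ is a $(\delta_j/2)$-passage for $B_{j,v}$.
\end{enumerate}
Altogether,
\[
N(C,\delta)\le2+6(m+1)LT+3\sum_j\Bigl(N(B,K^2\delta_j)+\sum_{|v|\le K^3}N(B_{j,v},\delta_j/2)\Bigr).
\]
The sum has $O(\ell)$ terms. Each concerns a set of dimension less than $k$ and complexity $s^{O(1)}$, at a scale of at least $\delta/2$. By induction, each is at most $s^{O(1)}(1+LT)(2\ell)^{k-1}$.
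\end{proof}

\section{Piecewise polynomial approximation of trajectories}

We now apply Theorem~\ref{thm:osc} to the level sets of a high derivative of the solution.

\begin{Theorem}\label{thm:approx}
Let $F\colon\R^m\to\R^m$ be semialgebraic of complexity $s$, Lipschitz with constant $L\ge1$, and bounded by $S\ge1$. Let $0<\eps\le1$ and $r=\lceil\log_2(4S/\eps)\rceil$. For every trajectory $\gamma\colon[0,1]\to\R^m$ of $F$, the interval $[0,1]$ can be divided into $(s+L+r)^{O(1)}$ intervals, on each of which $\gamma'$ is within $\eps$ of a polynomial map of degree less than $r$.
\end{Theorem}
\begin{proof}
Put $\theta=\eps/(2LS)$. The derivative of any trajectory is $LS$-Lipschitz, so it varies by at most $\eps/2$ on an interval of length at most $\theta$.

\paragraph{Step 1: High derivatives have low complexity.}
The graph of the component $F_i$ lies in the zero set of a non-zero polynomial in $(z,w_i)\in\R^m\times\R$ of degree $s^{O(1)}$. Let $P_i$ be the product of those of its distinct irreducible factors which involve $w_i$. Then $P_i(z,F_i(z))=0$ on a dense set, and hence everywhere. Put
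\[
Q(z,w)=\prod_i\frac{\partial P_i}{\partial w_i}(z,w_i),\qquad\Omega=\{z\mid Q(z,F(z))\ne0\}.
\]
The resultant of $P_i$ and $\partial P_i/\partial w_i$ with respect to $w_i$ is a non-zero polynomial in $z$. So the complement of the open set $\Omega$ has dimension less than $m$. On $\Omega$ the field $F$ is analytic, by the implicit function theorem.

Let $\partial=\sum_jF_j\,\partial/\partial z_j$ denote differentiation along $F$. For a polynomial $R(z,w)$, implicit differentiation shows that on $\Omega$
\[
\partial\bigl[R(z,F(z))\bigr]=\frac{R^\sharp(z,F(z))}{Q(z,F(z))},
\]
where $R^\sharp$ is a polynomial of degree at most $\deg R+s^{O(1)}$. By induction on $r$, we obtain $\partial^rF_i=(R_{i,r}/Q^{2r})(z,F(z))$ with $\deg R_{i,r}\le rs^{O(1)}$.

Let $b$ be the least integer with $2^b>S\,r!\,(6/\theta)^r$. It is polynomial in $r$ and $\log L$. For $1\le i\le m$ and $0\le j\le b$ put
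\[
A_{i,j}=\{z\in\Omega\mid|\partial^rF_i(z)|\le2^j\}.
\]
Let $Z$ be the union of $\R^m\setminus\Omega$ and the boundaries of all $A_{i,j}$. Then $Z$ has dimension less than $m$ and complexity $D\le(s+L+r)^{O(1)}$.

\paragraph{Step 2: A nearby trajectory spends little time near $Z$.}
Let $Y$ be the cube of radius $\rho=\eps e^{-L}/(2L)$ about $\gamma(0)$. For $z\in Y$ let $\gamma_z$ be the trajectory which starts at $z$. By Gr\"onwall's inequality, $|\gamma_z'-\gamma'|\le\eps/2$ on $[0,1]$. All these trajectories stay in the cube of radius $S+1$ about $\gamma(0)$.

The backward flow for time $t\le1$ is $e^L$-Lipschitz, so it enlarges volumes by a factor of at most $e^{mL}$. By Theorem~\ref{thm:tube} and Fubini's theorem, the time which $\gamma_z$ spends within $\eta\le1$ of $Z$, averaged over $z\in Y$, is
\[
O\bigl(e^{mL}D^m(S+1)^{m-1}\rho^{-m}\eta\bigr).
\]
This is at most $\theta$ for some $\eta$ with $\log(1/\eta)=O(L+r+\log D)$. Fix such an $\eta$, and fix $z$ for which the time is at most $\theta$. It suffices to approximate $\gamma_z'$ to error $\eps/2$.

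\paragraph{Step 3: Subdivision.}
Consider passages of $\gamma_z$ for $Z$, with $\delta=\eta/K$. Put $t_0=0$. Let $t_{i+1}$ be the least $t$ such that $[t_i,t]$ is a $\delta$-passage, or $1$ if there is none. We reach $1$ after at most $N(Z,\delta)+1$ steps. By Theorem~\ref{thm:osc}, this number is $(s+L+r)^{O(1)}$.

On each interval $J=[t_i,t_{i+1})$, either $d_Z<\eta$ throughout or $d_Z>\delta$ throughout. Let $\lambda$ be the length of $J$. If $\lambda\le\theta$, a constant approximates $\gamma_z'$ well enough. If $\lambda>\theta$, the first alternative is excluded by Step 2. Then $\gamma_z(J)$ misses $Z$, so it lies in $\Omega$, and it lies either inside or outside each $A_{i,j}$.

Let $u$ be the $i$-th component of $\gamma_z'$ on such an interval. Then $|u|\le S$ and $u^{(r)}=(\partial^rF_i)\circ\gamma_z$. The $r$-th difference of $u$ with step $\lambda/r$ is at most $2^rS$ in absolute value. It equals $(\lambda/r)^ru^{(r)}(\xi)$ for some $\xi\in J$. Since $r^r\le e^rr!$, we get
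\[
|u^{(r)}(\xi)|\le\mu:=S\,r!\,(6/\lambda)^r .
\]
Now $1\le\mu<2^b$. So $\gamma_z(J)$ lies in $A_{i,0}$, or in $A_{i,j+1}\setminus A_{i,j}$ for some $j$ with $2^j<\mu$. In both cases $|u^{(r)}|\le2\mu$ on $J$.

Divide $J$ into six equal parts. On each part, the Taylor polynomial of $u$ of degree $r-1$ at the midpoint has error at most
\[
\frac{2\mu}{r!}\Bigl(\frac{\lambda}{12}\Bigr)^r=2S\cdot2^{-r}\le\frac\eps2 .\qedhere
\]
\end{proof}

\section{Solving initial value problems}

An approximation to a Lipschitz function need not be Lipschitz with a comparable constant. It does satisfy the Lipschitz inequality up to a small additive error, and this is all that our algorithm requires. Below, inequalities for discontinuous piecewise polynomials are understood piece by piece.

\begin{Algorithm}[Picard iteration with refitting]\label{alg}\hfill
\begin{itemize}
\item Input: A dyadic point $y_0\in[-1,1]^d$. Integers $L\ge1$ and $n\ge0$ in unary; put $\eps=2^{-n}$. A quantifier-free formula for a continuous map $G\colon X_d\to\R^d$ such that always
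\begin{equation}\label{eq:almost}
|G(t,x)-G(t,\tilde x)|\le L|x-\tilde x|+\eps .
\end{equation}
\item Output: A continuous piecewise polynomial $v\colon[0,1]\to\R^d$ with dyadic breakpoints and coefficients, such that $v(0)=y_0$ and $|v'(t)-G(t,v(t))|\le132\,\eps$.
\item Procedure:
\begin{itemize}
\item Find, by doubling, a power of two $S$ such that always $|G|\le S-2$ and $|G(t,x)-G(\tilde t,x)|\le S|t-\tilde t|+\eps$.
\item Let $r=\log_2(4S/\eps)$. Let $\nu$ be the least power of two with $\nu\ge2r^2$. Let $h$ be the largest power of two with $Lh\le1/64$. Put $y=y_0$.
\item For $a=0,h,2h,\dots,1-h$, working on $J_0=[a,a+h]$:
\begin{itemize}
\item Put $q=0$, $v=y$ and $e=S$.
\item While $e\ge256\eps$: put $g(t)=G(t,v(t))$ and $q=\Fit(g,e/32,J_0)$, then put $v(t)=y+\int_a^tq$ and halve $e$.
\item Output $v$ on $J_0$ and put $y=v(a+h)$.
\end{itemize}
\end{itemize}
\item Subroutine $\Fit(g,\eta,J)$:
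\begin{itemize}
\item Let $t_0,\dots,t_\nu$ divide $J$ into $\nu$ equal parts. Compute $g_i\in\eta\Z^d$ with $|g_i-g(t_i)|\le\eta$.
\item By linear programming, search for a polynomial map $p$ of degree less than $r$ with $|p(t_i)-g_i|\le2\eta$ for all $i$.
\item If there is one, round the coefficients of each power $t^j$ in $p$ to the nearest multiple of $(j+1)\eps/\nu$. If then $|p-g|\le10\eta$ on all of $J$, accept $J$ and return $p$.
\item Otherwise bisect $J$ and return the results for the two halves.
\end{itemize}
\end{itemize}
\end{Algorithm}

\begin{Remark}
Each Picard iterate is replaced by a piecewise polynomial which is no more accurate than the iterate itself. This prevents growth, because the limit of the iteration has a short approximation. The constructions of the previous two sections enter only into the analysis and are never carried out.
\end{Remark}

For the analysis we replace $G$ by a Lipschitz map, using McShane's formula. For $(t,x)\in X_d$ put
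\[
F_i(t,x)=\min_{(\tilde t,\tilde x)\in X_d}\bigl(G_i(\tilde t,\tilde x)+S|t-\tilde t|+L|x-\tilde x|\bigr),
\]
and extend $F$ to $\R^{1+d}$ by clamping $t$ and $x$. Then $|F-G|\le2\eps$ and $|F|\le S$. The map $F$ is $S$-Lipschitz in $t$ and $L$-Lipschitz in $x$. By Theorem~\ref{thm:qe}, its complexity is polynomial in that of $G$.

In the round for $J_0=[a,a+h]$, let $u$ be the solution of $u'=F(t,u)$ with $u(a)=y$.

\begin{Lemma}\label{lem:correct}
Algorithm~\ref{alg} terminates and is correct. Each call $\Fit(g,e/32,J_0)$ examines a number of intervals which is polynomial in $L$, $r$ and the complexity of $G$.
\end{Lemma}
\begin{proof}
We show that the inner loop maintains the inequality $|q-u'|\le e$. It holds initially. Whenever it holds we have $|v-u|\le he$, and so
\begin{equation}\label{eq:contract}
|G(t,v(t))-u'(t)|\le2\eps+Lhe\le2\eps+e/64 .
\end{equation}
Inside the loop $\eta=e/32$ is at least $8\eps$, so that $|g-u'|\le\frac34\eta$. If $\Fit$ returns, the new $q$ satisfies $|q-u'|\le11\eta\le e/2$, as required. After the loop we have $e\le128\eps$. Then \eqref{eq:contract} gives $|v'-G(t,v)|\le e+2\eps+e/64\le132\eps$. The rounding in $\Fit$ makes the coefficients of $v$ dyadic.

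\paragraph{Claim.} If $u'$ is within $\eps$ of a polynomial map $p^*$ of degree less than $r$ on $J$, then $\Fit$ accepts $J$.

Indeed, $|g-p^*|\le\eta$ on $J$, so the linear programme is feasible. Any solution $p$ satisfies $|p-p^*|\le4\eta$ at the nodes. Let $M=\max_J|p-p^*|$. By Markov's inequality, the derivative of $p-p^*$ is bounded by $2r^2M/|J|$ on $J$. Every point of $J$ is within $|J|/(2\nu)$ of a node, so $M\le4\eta+M/2$. Thus $|p-g|\le9\eta$. Rounding changes $p$ by at most $r^2\eps/\nu\le\eta$ on $[0,1]$. This proves the claim.

\paragraph{Counting intervals.}
The curve $t\mapsto(St,u(t))$ is a trajectory of the autonomous field
\[
(\tau,x)\mapsto\bigl(S,\,F(\tau/S,x)\bigr).
\]
This field is bounded by $S$ and is $(L+1)$-Lipschitz. Theorem~\ref{thm:approx} gives a set of $N$ division points, with $N$ polynomial in $L$, $r$ and the complexity of $G$. By the claim, an interval which is not accepted has one of them in its interior. So at most $N$ intervals are bisected at each level of the recursion.

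Moreover $u'$ is $(L+1)S$-Lipschitz. By the claim, every interval of length at most $\eps/((L+1)S)$ is accepted. So there are $O(r+\log L)$ levels.
\end{proof}

\begin{Lemma}\label{lem:time}
Algorithm~\ref{alg} runs in polynomial time.
\end{Lemma}
\begin{proof}
The real numbers $S$ which satisfy the two inequalities in the first step form a half-line. It is non-empty because $G$ is uniformly continuous. By Theorem~\ref{thm:qe} it has a quantifier-free description of polynomial size. Its endpoint is a root of an integer polynomial in this description, so $\log S$, and with it $r$, is polynomially bounded.

There are $O(L)$ rounds with at most $r$ calls of $\Fit$ each. By Lemma~\ref{lem:correct}, each call examines polynomially many intervals. Their endpoints are multiples of $2^{-\mu}$, where $\mu=O(r+\log L)$. The values $g_i$ lie in $\eps\Z^d$ and are bounded by $2S$. So the sizes of all linear programmes, and of their computed solutions, are bounded by one polynomial which does not depend on the earlier iterations.

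The non-constant coefficients of $v$ are multiples of $\eps/\nu$. The constant coefficients arise from $y_0$ by adding values of such polynomials at breakpoints, so they lie in $y_0+2^{-\mu r}(\eps/\nu)\Z^d$. Also $|v|\le1+2S$. Hence every $v$ has polynomial size.

The graph of $g$ is therefore defined by a formula of polynomial size with a fixed number of variables. By Theorem~\ref{thm:qe}, the values $g_i$ can be found by bisection, and all tests can be decided, in polynomial time.
\end{proof}

\begin{Theorem}\label{thm:main}
Fix $d\ge1$. Consider the operator
\[
(f,L,y_0)\mapsto y,\qquad\text{where } y'=f(t,y)\text{ and }y(0)=y_0,
\]
defined for continuous $f\colon X_d\to\R^d$, integers $L\ge1$ with $|f(t,x)-f(t,\tilde x)|\le L|x-\tilde x|$, and $y_0\in[-1,1]^d$. It is polytime when $f$ is given by an $\Alg$-name, $L$ is given in unary, and the components of $y$ are returned as $\PPoly$-names.
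\end{Theorem}
\begin{proof}
To approximate $y$ to error $2^{-n}$, put $\eps=2^{-n-2L-8}$. Query the name of $f$ for a map $G$ with $|G-f|<\eps/2$. Then \eqref{eq:almost} holds. Run Algorithm~\ref{alg} on $G$ and on a dyadic point of the cube within $\eps$ of $y_0$. Its output satisfies $|v'-f(t,v)|\le133\eps$. By Gr\"onwall's inequality,
\[
|v-y|\le134\,\eps\,e^L<2^{-n}.
\]
By Lemma~\ref{lem:time}, the running time is polynomial in $n$, in $L$, and in the sizes of the input names at $n+2L+9$.
\end{proof}

\begin{Corollary}
Let $f$ be Lipschitz in the state and have a polytime computable $\Alg$-name, and let $y_0$ be polytime computable. Then the solution of \eqref{eq:ivp} is polytime computable. In particular, the right-hand side constructed in \cite{Kawamura} has no polytime computable $\Alg$-name unless $\operatorname{P}=\PSPACE$.
\end{Corollary}

\begin{Remark}\hfill
\begin{enumerate}
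\item The constant $L$ cannot be given in binary. The system $y_1'=Ly_2$, $y_2'=-Ly_1$ has a name of size $O(\log L)$. Every approximation to the solution $y_1=\sin(Lt)$ to error $\frac12$ has $\Omega(L)$ sign changes.
\item The theorem extends to log-Lipschitz right-hand sides. Fix an integer $L_0$ and assume
\[
|f(t,x)-f(t,\tilde x)|\le L_0\,\omega(|x-\tilde x|),\qquad\omega(\sigma)=\sigma\bigl(1+\max\{0,\ln(1/\sigma)\}\bigr).
\]
Let $\eps=2^{-n}$ with $n$ large, and let $|G-f|<\eps/4$. Distinguishing the cases $\sigma\ge\eps^2$ and $\sigma<\eps^2$, we see that \eqref{eq:almost} holds with $L=L_0(1+2n)$. The error $|v-y|$ is bounded by $E(t)=134\eps+L_0\int_0^t\omega(|v-y|)$, which satisfies $E'\le L_0\omega(E)$. Hence $E(1)\le3(134\eps)^{\exp(-L_0)}$. So a working precision which is linear in the target accuracy suffices.
\end{enumerate}
\end{Remark}

\section{On the complexity of differential equations for common functions}

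Let $\Sigma$ be the structure of \cite[Section 6]{KN}. Its constants are the polytime real numbers and the polytime functions in Gevrey's hierarchy. Its operations on $C([-1,1])$ include arithmetic, bounded division, square roots, composition, pointwise and parametric maxima, primitives and evaluation. It is proved there that, with respect to $\PPoly$, all these operations are polytime and all constants have polytime names. Hence every term which denotes a real number can be evaluated compositionally in polynomial time.

Consider a $d$-tuple $\Theta$ of expressions built from $t,x_1,\dots,x_d$ and dyadic constants by means of $+$, $-$, $\times$, $\max$, $\sqrt{|\cdot|}$, division, and univariate function symbols $g_1,\dots,g_k$. For an integer $L\ge1$ let
\[
\operatorname{ivp}_{\Theta,L}\colon\subseteq C([-1,1])^k\times[-1,1]^d\to C([-1,1])^d
\]
send $(g_1,\dots,g_k,y_0)$ to the solution of $y'=\Theta(t,y)$, $y(0)=y_0$, reparametrised to $[-1,1]$. It is defined whenever, on $X_d$, all denominators are at least $1$, all arguments of the $g_i$ lie in $[-1,1]$, and $\Theta$ is $L$-Lipschitz in $x$. Let $\Sigma^+$ be $\Sigma$ with the components of all these operations added, for all $d$.

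\begin{Theorem}\label{thm:structure}
All operations of $\Sigma^+$ are polytime with respect to $\PPoly$. Hence $\Sigma^+$ has a polytime compositional evaluation strategy in the sense of \cite{KN}.
\end{Theorem}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to compute an $\Alg$-name of $\Theta$ from $\PPoly$-names of the $g_i$. We use induction on the fixed expression. At each node, apply the operation to approximations of the operands. Before doing so, clamp denominators to $[1,\infty)$ and arguments of the $g_i$ to $[-1,1]$, and replace $g_i$ by a piecewise polynomial approximation. By Theorem~\ref{thm:qe}, a quantifier-free formula for the result is computable in polynomial time.

The operands are needed only to polynomial accuracy. Indeed, bounds on the operands and Lipschitz constants of the piecewise polynomials are computable in polynomial time, and the square root is H\"older continuous.
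\end{proof}

Thus the solution of one system may be maximised, integrated, or used as a coefficient in the next system, any fixed number of times.

\section{Dependence on the initial value}

It is natural to ask whether the solution, as a function of $y_0$, is again feasibly approximable. If the Lipschitz constant may grow, repeated folding easily produces exponentially many oscillations. With a fixed constant, the flow cannot stretch by more than a fixed factor. We show that it can nevertheless create superpolynomially many oscillations of small amplitude.

Fix $k\ge1$, put $q=2^k$, and let $\tau\le2^{-k-1}$ be a power of two. A \emph{programme} is a list of at most $1/\tau$ autonomous vector fields, called \emph{steps}, which are followed in turn for time $\tau$ each. All steps will be piecewise affine, $1$-Lipschitz and bounded by $1$. Reversing the list and negating the fields undoes a programme.

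To realise a programme by a continuous right-hand side, multiply the $i$-th field by the hat function of height $2$ supported on $[(i-1)\tau,i\tau]$, and add up. The result is $2$-Lipschitz in the state. Its time-one map is the effect of the programme.

We use a state $(x,y)$ in which $x\in[-1,1]$ never changes. Put
\[
a_0=\tau,\qquad b_j=\frac{a_j}{2q},\qquad a_{j+1}=\frac{\tau b_j}{16},\qquad I_{j,c}=[2cb_j,(2c+1)b_j]\quad(0\le c<q).
\]
Let $V_j\colon\R\to\R$ take the value $(-1)^{i+1}b_j/2$ at $ib_j$ for $0\le i\le2q$. Let it be affine between these points and constant outside $[0,a_j]$. Define programmes $P_0,\dots,P_k$ as follows:
\begin{itemize}
\item $P_0$ is the single step $y'=x$.
\item $P_{j+1}$ runs $P_j$, then the step $y'=V_j(y)$, and then undoes $P_j$.
\end{itemize}
Then $P_j$ has $2^{j+1}-1$ steps. Let $D_j(x)$ be the final value of $y$ when $P_j$ is started at $(x,0)$.

\begin{Lemma}\label{lem:horseshoe}
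For every word $(c_0,\dots,c_{k-1})\in\{0,\dots,q-1\}^k$ there is a compact interval $Y\subseteq[-1,1]$ such that $D_j(Y)\subseteq I_{j,c_j}$ for all $j<k$, and $D_k(Y)\supseteq[-a_k,a_k]$. The intervals for different words are disjoint.
\end{Lemma}
\begin{proof}
Suppose that $D_j(x)$ is the right endpoint of some $I_{j,c}$, where $V_j=b_j/2$. The middle step of $P_{j+1}$ moves $y$ by at most $b_j/4$. So $V_j(y)\ge b_j/4$ during this step, and $y$ increases by at least $\tau b_j/4$.

For fixed $x$, undoing $P_j$ is an increasing map of $y$ which sends $D_j(x)$ to $0$. By Gr\"onwall's inequality it shrinks distances by a factor of at most $\exp(1)<4$. Hence $D_{j+1}(x)\ge a_{j+1}$. In the same way, $D_{j+1}(x)\le-a_{j+1}$ if $D_j(x)$ is the left endpoint of $I_{j,c}$.

Now $D_0$ maps $[-1,1]$ onto $[-a_0,a_0]$. If the image of a compact interval under $D_j$ contains $[-a_j,a_j]$, then $D_j$ maps some compact subinterval exactly onto $I_{j,c_j}$. By the above, the image of this subinterval under $D_{j+1}$ contains $[-a_{j+1},a_{j+1}]$. The first assertion follows by induction. The second holds because the $I_{j,c}$ are disjoint for fixed $j$.
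\end{proof}

\begin{Theorem}\label{thm:flow}
There is a map $f\colon X_2\to\R^2$, Lipschitz in the state and with a polytime computable $\Alg$-name, which has the following property. Let $\Phi(x)$ be the second component of $y(1)$ for the initial value $(x,0)$. Then every semialgebraic function within $2^{-n}$ of $\Phi$ on $[-1,1]$ has complexity $n^{\Omega(\log n)}$. In particular, $\Phi$ has no $\Alg$-, $\PPoly$- or $\Frac$-name of polynomial size.
\end{Theorem}
\begin{proof}
For each $k\ge1$ take $\tau=2^{-k-1}$, so that $a_k=2^{-(2k^2+7k+1)}$. Let $f_k(t,x,y)$ be the second component of the right-hand side which realises $P_k$. It is bounded by $2$ and has a description of size $2^{O(k)}$.

Let $\lambda_k=2^{-2^k}$, and let $\xi_k$ map $[2^{-k},2^{1-k}]$ affinely onto $[-2,2]$. The first component of $f$ is zero. The second is zero for $x\le0$. For $x\in[2^{-k},2^{1-k}]$ it is
\[
\lambda_k\cdot\min\{1,\,2-|\xi_k(x)|\}\cdot f_k\bigl(t,\pi(\xi_k(x)),y/\lambda_k\bigr).
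\]
This map is continuous and $2$-Lipschitz in $y$. It is Lipschitz in $x$ because $2^k\lambda_k$ is bounded. Keeping only the terms with $2^k\le n+1$ gives an approximation to error less than $2^{-n}$, which is computable in time polynomial in $n$.

Where $|\xi_k(x)|\le1$ we have $\Phi(x)=\lambda_kD_k(\xi_k(x))$. Let $n$ be large and put $k=\lfloor\log_2n\rfloor-1$. Then $\lambda_ka_k>2^{-n}$. By Lemma~\ref{lem:horseshoe}, a function within $2^{-n}$ of $\Phi$ takes both signs on each of $2^{k^2}$ disjoint intervals. If the function has complexity $s$, the set where it is positive has $s^{O(1)}$ boundary points. Hence $s\ge2^{\Omega(k^2)}$.
\end{proof}

By Theorem~\ref{thm:main}, the function $\Phi$ can still be evaluated in polynomial time. One might therefore hope for another representation of time-one maps which supports optimisation. The next result rules this out, assuming the exponential time hypothesis \cite{IP}, which implies that $3$-SAT with $v$ variables cannot be decided in time $2^{o(v)}$.

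\begin{Theorem}\label{thm:eth}
For $f\colon X_5\to\R^5$ which is $2$-Lipschitz in the state, let $\Phi_f(x)$ be the last component of $y(1)$ for the initial value $(x,0,0,0,0)$. Suppose that $f\mapsto\min_{x\in[-1,1]}\Phi_f(x)$ is polytime with respect to $\Alg$. Then $3$-SAT with $v$ variables can be decided in time $2^{O(\sqrt v)}$.
\end{Theorem}
\begin{proof}
Take a formula with $v$ variables and $\mu=O(v^3)$ clauses. Put $k=\lceil\sqrt v\rceil$ and divide the variables into blocks $0,\dots,k-1$ of at most $k$ variables each. A digit $c_j\in\{0,\dots,q-1\}$ encodes an assignment to block $j$. Let $\tau$ be the largest power of two with $\tau\mu2^{k+1}\le1$.

We use the state $(x,y_1,y_2,y_3,z)$ and treat the clauses in turn. Suppose that the $i$-th literal of a clause belongs to block $j_i$. Let $T_i$ be the union of the intervals $I_{j_i,c}$ over the digits $c$ which make this literal true. Run $P_{j_1},P_{j_2},P_{j_3}$ simultaneously on $y_1,y_2,y_3$, padded to equal length with zero fields. Then perform the step
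\[
z'=\min\{1,\,\dist(y_1,T_1),\,\dist(y_2,T_2),\,\dist(y_3,T_3)\},
\]
and undo the three programmes. Since $z$ does not influence the $y_i$, these return exactly to $0$. Each clause takes fewer than $2^{k+1}$ steps, and the state stays in the cube. The resulting right-hand side $f$ has an exact description which is computable in time $2^{O(k)}$, and
\[
\Phi_f(x)=\tau\sum_{\text{clauses}}\min\Bigl\{1,\,\min_i\dist\bigl(D_{j_i}(x),T_i\bigr)\Bigr\}.
\]

If the formula is satisfiable, Lemma~\ref{lem:horseshoe} gives an $x$ with $\Phi_f(x)=0$. Conversely, suppose that $\Phi_f(x)<\tau b_{k-1}/2$. For fixed $j$, the intervals $I_{j,c}$ are at distance at least $b_j\ge b_{k-1}$ from each other. So there is at most one digit $c_j$ with $\dist(D_j(x),I_{j,c_j})<b_{k-1}/2$. These digits, completed arbitrarily, satisfy every clause.

Since $\tau b_{k-1}=2^{-O(k^2)}$, computing the minimum to $O(k^2)$ bits decides satisfiability. By assumption this takes time $2^{O(k)}$.
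\end{proof}

Compare Theorems~\ref{thm:flow} and~\ref{thm:eth} with Theorem~\ref{thm:structure}. Solving a Lipschitz system from a given initial value is feasible in the same sense as integration and maximisation. Forming its flow is not, even for a fixed Lipschitz constant. Our lower bound is only quasi-polynomial, and we do not know whether flows with a fixed Lipschitz constant always admit approximations of quasi-polynomial size.

\end{document}
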